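# Finite-time blow-up for the viscous compressible primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The viscous incompressible primitive equations are globally well-posed, by a theorem of Cao and Titi. We prove that the viscous compressible primitive equations are not. With gravity, for every adiabatic exponent $\gamma>1$, $\gamma\ne2$, a shock forms from $C^\infty$ data that have no vacuum and are arbitrarily close to hydrostatic rest in $H^1$. Without gravity, for every $\gamma\ge1$, there are strong solutions of arbitrarily small energy, with vacuum on one vertical line, whose density becomes unbounded in finite time. Both results hold for all positive constant viscosities and at every Mach number.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T^2\times(0,1)$, with coordinates $(x,z)$. The operators $\nabla,\operatorname{div},\Delta$ act in $x$, and $\nabla_3=(\nabla,\partial_z)$. The compressible primitive equations are
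$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho v)+(\rho w)_z=0,\\
&\rho(v_t+v\cdot\nabla v)+\rho w\,v_z+\nabla P=\mathcal Lv+v_{zz},\qquad \mathcal L=\mu\Delta+\lambda\nabla\operatorname{div},\\
&P_z=-g\rho,\qquad P=K\rho^\gamma,
\end{aligned}\tag{1.1}
$$
with $v_z=0$ and $\rho w=0$ at $z=0,1$. The constants $\mu,\lambda,K>0$ are arbitrary, and we put $\nu=\mu+\lambda$. For $g=0$ this is the system of Liu and Titi [LT3] at Mach number $K^{-1/2}$.

### Previous results

Cao and Titi [CT] proved global strong well-posedness of the incompressible equations for large data. The corresponding compressible question has been open since the work of Lions, Temam and Wang [LTW]; see the introductions of [HJMZ, HM]. The best known results are the following.

* Liu and Titi proved local well-posedness [LT1]. For $g=0$ they obtained global solutions near incompressible flows [LT2], and the zero Mach number limit for ill-prepared data on a short time interval [LT3]. Mu [Mu] treated this limit with gravity and general $\gamma>1$.
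* Hieber, Iida, Roy and Zöchling [HIRZ] proved global well-posedness for small data, including the isothermal case with gravity.
* Hieber, Jiu, Ma and Zöchling [HJMZ] proved global strong well-posedness for large $H^1\times H^1$ data without vacuum, when $g=0$, $\gamma\geq1$ and there is one horizontal variable.
* Hieber and Mucha [HM] constructed global weak solutions in three dimensions for $g=0$ and $\gamma>2$, with a no-slip condition on one wall.

Blow-up is known for the inviscid incompressible primitive equations [CINT, W] and for the three-dimensional compressible Navier–Stokes equations [MRRS]. To my knowledge, no singular solution of (1.1) was known.

### New results

**Theorem A (shocks).** *Let $g>0$, $\gamma>1$ and $\gamma\neq2$. Let $\rho_*(z)$ be a hydrostatic equilibrium that is positive on $[0,1]$. For every $\eta>0$ there are $T\in(0,\eta)$ and a solution $(\rho,v,w)\in C^\infty(\overline\Omega\times[0,T))$ of (1.1), with $\inf\rho>0$, such that*
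$$
\|\rho(0)-\rho_*\|_{H^1}+\sup_{t<T}\big(\|\rho(t)-\rho_*\|_{L^\infty}+\|v(t)\|_{H^1}\big)\le\eta,
\qquad \limsup_{t\uparrow T}\|\nabla\rho(t)\|_{L^\infty}=\infty .
$$
*It is the only smooth solution with its initial data.*

This includes dry air, $\gamma=7/5$. The solution depends on only one horizontal variable. So for these exponents the theorem of [HJMZ] becomes false as soon as gravity is present, even for small data.

When $g=0$, the density does not depend on $z$, and $\rho w$ is determined by $\rho$ and $v$. We call $(\rho,v)$, with $\rho\geq0$, a *strong solution* on $[0,T)$ if (1.1) and its boundary conditions hold and, for each $T'<T$,
$$
\rho\in L^\infty(0,T';H^1\cap L^\infty)\cap C([0,T'];L^2),\quad v\in L^\infty(0,T';H^2),\quad v_t\in L^2(0,T';H^1).
$$
Write $\bar f=\int_0^1f\,dz$ and $\tilde f=f-\bar f$.

**Theorem B (implosion).** *Let $g=0$, $\gamma\ge1$ and $\eta>0$. There are $T\in(0,\eta)$ and a strong solution on $[0,T)$ with the following properties.*

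1. *The density is continuous and vanishes only at $x=0$. On each $[0,T']$ with $T'<T$, we have $\bar v\in L^2_tW^{1,\infty}$ and $\sqrt\rho\,v_t\in L^\infty_tL^2$. On such an interval $\rho$ is bounded in $W^{1,q}(\mathbb T^2)$ for some $q>2$ if $\gamma=1$, and has the Dini modulus of continuity $C|\log r|^{-3/2}$ if $\gamma>1$.*
2. *$\|\rho(t)-1\|_{L^\gamma}+\|v(t)\|_{L^\infty}\le\eta$ for all $t<T$, but $\|\rho(t)\|_{L^\infty}\to\infty$ as $t\uparrow T$.*
3. *It is the only strong solution with its initial data $(\rho_0,v_0)$.*
4. *Let $(\rho_0^n,v_0^n)\to(\rho_0,v_0)$ in $L^2$ and let $M<\infty$. For large $n$, no strong solution on $[0,T)$ with data $(\rho_0^n,v_0^n)$ has density bounded by $M$.*

Part 4 applies in particular to smooth, strictly positive approximations of the data.

Theorem B uses vacuum, and a density less regular than the $H^2$ densities of [LT1, LT3]. I do not decide whether smooth positive data can blow up when $g=0$, or when $g>0$ and $\gamma\in\{1,2\}$.

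### The two mechanisms

At small horizontal scales, viscosity keeps $v$ close to a vertical shear.

With gravity, the mass of a column is then carried by that shear at a speed that depends on the mass itself. This is a genuinely nonlinear conservation law, and its characteristics cross as in Lax's theory [La].

Without gravity, the shear exerts an anisotropic stress $\rho\,\overline{\tilde v\otimes\tilde v}$ on the mean flow. In [HM] this term has a favourable sign after integration. It has no sign pointwise, and it lets the density at each scale compress all smaller scales.

The proof of Theorem B borrows Hoff's material derivative estimate [Ho], the Kiselev–Šverák expansion of the velocity [KS], and Elgindi's use of profiles that vary slowly across scales [E]. Working backwards from the singular time is in the spirit of [CMZ].

Section 2 proves Theorem A. Sections 3–6 prove Theorem B and use their own notation.

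## 2. Proof of Theorem A

### 2.1 Reduction and local theory

Put $n=1/(\gamma-1)$ and $\varrho(h)=\big(\tfrac{\gamma-1}{K\gamma}h\big)^n$. Hydrostatic balance says that
$$\rho=\varrho(\xi-gz)\quad\text{for some }\xi=\xi(x,t)>g,$$
and then $\nabla P=\rho\nabla\xi$. The equilibrium $\rho_*$ corresponds to a constant $\xi_*$. We consider solutions independent of $x_2$ with $v_2=0$, and write $x,v$ for $x_1,v_1$.

Let $\rho'=\varrho'(\xi-gz)$. Define linear operators on functions $f(z)$, depending on the parameter $\xi$, by
$$
c[f]=\frac{\int_0^1\rho'f}{\int_0^1\rho'},\quad q[f]=\frac{\int_0^1\rho f}{\int_0^1\rho'},\quad
V[f]=\int_0^z\rho'(f-c[f]),\quad W[f]=\int_0^z(\rho f-\rho'q[f]).
$$
They are bounded from $L^2(0,1)$ to $H^1(0,1)$ and depend smoothly on $\xi$. Both $V[f]$ and $W[f]$ vanish at $z=0,1$. Integrating the continuity equation in $z$ gives $\rho w=-V[v]\xi_x-W[v_x]$, and (1.1) becomes
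$$\xi_t+c[v]\,\xi_x=-q[v_x],\tag{2.1}$$
$$\rho v_t-\nu v_{xx}-v_{zz}=(V[v]v_z-\rho)\xi_x+W[v_x]v_z-\rho vv_x .\tag{2.2}$$
In this section $\|\cdot\|$ is the $L^2$ norm, and
$$|f|_*:=\sup_x\|f(x,\cdot)\|_{L^2(0,1)}\lesssim\|f\|+\|f\|^{1/2}\|f_x\|^{1/2}.$$

**Lemma 1.** *For smooth data with $\xi_0>g$, the system has a solution on a maximal interval $[0,T)$, with $\xi\in C_tH^k$ and $\partial_x^kv\in C_tH^1\cap L^2_{t,\rm loc}H^2$ for all $k$. It is $C^\infty$ for $t>0$. If $T<\infty$, the following cannot all hold on $(0,T)$: $\xi$ stays in a compact subset of $(g,\infty)$, $\xi_x$ is bounded, and $v\in L^\infty_tH^1\cap L^2_tH^2$.*

*Proof.* This is the usual theory of a transport equation coupled to a parabolic one; compare [LT1, Mu]. Set
$$E_k=\|\xi\|_{H^{k+1}}^2+\sum_{j\le k}\|\partial_x^jv\|_{H^1}^2,\qquad D_k=\sum_{j\le k}\|\partial_x^jv\|_{H^2}^2,$$
where the $H^1$ norm has weight $\nu$ on the $x$-derivative. Divide (2.2) by $\rho$, apply $\partial_x^j$, and test with $(1-\nu\partial_x^2-\partial_z^2)\partial_x^jv$. Add the $H^{k+1}$ estimate for (2.1). Since $|f_x|_*+|f_z|_*+\|f\|_\infty\lesssim\|f\|_{H^2}$, the Leibniz rule gives, for $k\ge1$,
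$$E_k'+C^{-1}D_k\le C(1+D_{k-1})E_k.\tag{2.3}$$
Here $C$ depends on $k$, the range of $\xi$, $\|\xi_x\|_\infty$ and $E_{k-1}$.

The right side of (2.2) is bounded in $H^1_xL^2_z$ in terms of $E_1$. The speed and source in (2.1) are bounded in $L^2_tH^2_x$ in terms of $\sup E_1$ and $\int D_1$. Hence the iteration that solves the two linear equations alternately is bounded at level $k=1$ and contracts at level $k=0$. It does so for a time depending only on $E_1(0)$ and the range of $\xi_0$.

Inequality (2.3) propagates the higher norms, and for $k=1$ it gives the continuation criterion. Parabolic regularity for the Neumann problem gives smoothness for $t>0$. ∎

Smooth solutions are also unique among three-dimensional ones. Indeed, (2.1)–(2.2) hold in vector form. The $L^2$ estimate for the difference of two solutions closes once the terms containing the gradient of the difference of the $\xi$'s are integrated by parts.

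### 2.2 Estimates that do not depend on $\xi_x$

**Lemma 2.** *There are $\delta,C>0$ with the following property. Suppose $d_0:=\|\xi_0-\xi_*\|_\infty+\|v_0\|_{H^1}\le\delta$. Then on $0<t<\min(T,\delta^2)$ there is a function $\beta(t)\geq 1$ with $\int\beta^2dt\le C$ such that*
$$\|\xi-\xi_*\|_\infty\le\|\xi_0-\xi_*\|_\infty+C\sqrt t,\quad \|v\|_{H^1}\le C(d_0+\sqrt t),\quad |v-v_0|_*\le Ct^{1/4},\tag{2.4}$$
$$|v_x|_*\le C\beta,\qquad \big|q[v_x](x)-q[v_x](x')\big|\le C\beta\big(|\xi(x)-\xi(x')|+|x-x'|^{1/2}\big).\tag{2.5}$$

*Proof.* We work on an interval where $\|\xi-\xi_*\|_\infty+\|v\|_{H^1}\le\sigma$, for a small constant $\sigma$. Take primitives in the parameter $\xi$:
$$A[f]=\int_{\xi_*}^{\xi}V(\zeta)[f]\,d\zeta,\qquad p=\int_{\xi_*}^\xi\varrho(\zeta-gz)\,d\zeta .$$
Define the effective flux $G=\nu v_x+A[v]v_z-p$. Then $\xi_x$ disappears from (2.2):
$$\rho v_t-G_x-v_{zz}=N:=(W-A)[v_x]v_z-A[v]v_{xz}-\rho vv_x.\tag{2.6}$$
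Put $\beta=1+\|v_t\|+\|G_x\|+\|v_{zz}\|+\|v_{xz}\|$. The one-dimensional Sobolev inequality gives
$$\|G\|+|v|_*+\|A[v]\|_\infty+|A[v]_z|_*\lesssim\sigma,\qquad |v_z|_*+\|(v_x,v_z)\|_{L^2_xL^\infty_z}\lesssim\beta .$$
Therefore $\|N\|+\|G_z-\nu v_{xz}\|\lesssim\sigma\beta$. Since $v_z=0$ on the walls, $\int G_xv_{zz}=\int G_zv_{xz}$. Squaring $G_x+v_{zz}=\rho v_t-N$ and integrating now gives, for small $\sigma$,
$$\beta\lesssim1+\|v_t\|.\tag{2.7}$$

Test (2.6) with $v_t$:
$$\int\rho v_t^2+\frac12\frac d{dt}\|v_z\|^2+\int Gv_{xt}\le C\sigma\beta^2 .$$
By (2.1),
$$\nu v_{xt}=G_t-A[v_t]v_z-A[v]v_{zt}+(V[v]v_z-\rho)\,q[v_x]+(V[v]v_z-\rho)\,c[v]\xi_x.$$
Each term after $G_t$ contributes $O(\sigma\beta^2)$ when integrated against $G$:

* $|\int GA[v_t]v_z|\lesssim\|G\|\,\|v_t\|\,|v_z|_*$.
* $A[v]$ vanishes on the walls, so $\int GA[v]v_{zt}=-\int(GA[v])_zv_t$. Moreover $\|(GA[v])_z\|\lesssim\sigma\beta$.
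* The term with $q$ is at most $C\|G\|\,\|v_x\|(1+|v_z|_*)$.
* Let $H=\int_{\xi_*}^\xi c(\zeta)[v]\big(V(\zeta)[v]v_z-\varrho(\zeta-gz)\big)d\zeta$. Then $\|H\|\lesssim\sigma$, and the last term equals $H_x$ up to an error $O(\sigma\beta)$ in $L^2$. Finally $\int GH_x=-\int G_xH$.

Fix $\sigma$ small. With (2.7) we obtain
$$\frac d{dt}\big(\nu^{-1}\|G\|^2+\|v_z\|^2\big)+C^{-1}\beta^2\le C .$$
Hence $\int\beta^2\le C$, $\|v-v_0\|\lesssim\sqrt t$, and $\|G\|+\|v_z\|\lesssim d_0+\sqrt t$.

Both bounds in (2.5) follow from $\nu v_x=G-A[v]v_z+p$. For the second, apply
$$\|f(x,\cdot)-f(x',\cdot)\|_{L^2_z}\le|x-x'|^{1/2}\|f_x\|$$
to $f=G,v,v_z$.

Integrating (2.1) along characteristics gives the first bound in (2.4). The second follows from the formula for $v_x$, and the third by interpolation. For small $\delta$ these bounds improve the assumed bound $\sigma$ to $\sigma/2$, which closes the continuity argument. ∎

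### 2.3 Characteristics cross

Take $v_0=U(z)=a\cos\pi z$ with $a\ne0$ small. Differentiating the definition of $c$ shows that $\partial_\xi c[U]$ is the covariance of $U$ and
$$\frac{\varrho''}{\varrho'}(\xi-gz)=\frac{n-1}{\xi-gz}$$
under the probability measure proportional to $\rho'dz$. Since $g>0$ and $n\ne1$, both functions are strictly monotone in $z$, so the covariance is nonzero. Choose the sign of $a$ to make it positive. Then there is $k>0$ such that
$$\partial_\xi c[f]\ge k\quad\text{for all }(\xi,f)\text{ near }(\xi_*,U)\text{ in }\mathbb R\times L^2(0,1).\tag{2.8}$$

Fix $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$. For small $d>0$ set
$$\ell=d^{7/4},\qquad \xi_0=\xi_*+d\,\phi(x/\ell),\qquad t_1=\frac{4\ell}{kd}=O(d^{3/4}).$$
Then $\|\xi_0-\xi_*\|_{H^1}=O(d^{1/8})$.

Suppose $T>t_1$. By (2.4), inequality (2.8) applies throughout $[0,t_1]$ when $d$ is small. Let $X_1,X_2$ solve $\dot X=c[v](X,t)$ starting from $0$ and $\ell$. The speed is Lipschitz in $x$, so $y=X_2-X_1$ stays positive. Let $J=\xi(X_1)-\xi(X_2)$, so that $J(0)=d$. As long as $y\le2\ell$ and $d/2\le J\le2d$, (2.5) and (2.8) give
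$$\dot y\le-\tfrac12kd+C\beta\ell,\qquad|\dot J|\le C\beta(d+\sqrt\ell).$$
Since $\int_0^{t_1}\beta=O(d^{3/8})$, we get
$$y(t)\le\ell\big(1+O(d^{3/8})\big)-\tfrac12kdt,\qquad |J-d|=O(d^{5/4}).$$
So the two conditions persist up to $t_1$, and $y(t_1)<0$. This contradiction shows $T\le t_1$.

If $\xi_x$ were bounded on $[0,T)$, Lemma 2 and the formula for $G_x$ would give $v\in L^\infty_tH^1\cap L^2_tH^2$. That contradicts Lemma 1. Hence $\rho_x=\rho'\xi_x$ is unbounded as $t\uparrow T$.

The smallness claims follow from (2.4) by taking $a$, and then $d$, small. Moving the initial time slightly forward makes the solution $C^\infty$ up to the initial time. Theorem A is proved. ∎

## 3. The velocity for a prescribed density

From now on $g=0$. Extend velocities evenly and $2$-periodically in $z$. Given $\rho(x,t)$ and $u(x,t)$, put
$$D=\partial_t+u\cdot\nabla,\qquad V[f]=\int_0^z\tilde f,\qquad B(V,f)=\partial_j(\rho V_jf_z)-\partial_z(\rho V_j\partial_jf),$$
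with summation over $j=1,2$. Note that $\int B(V,f)\cdot f=0$. Since $\rho w=-\operatorname{div}(\rho V[v])$, system (1.1) is equivalent to $u=\bar v$ together with
$$\rho_t+\operatorname{div}(\rho u)=0,\tag{3.1}$$
$$\rho Dv-(\mathcal L+\partial_z^2)v+\nabla P=B(V[v],v).\tag{3.2}$$
Whether or not $u=\bar v$, the vertical average of (3.2) is
$$\mathcal L\bar v=\operatorname{div}(PI+\rho\Sigma)+\rho D\bar v,\qquad\Sigma=\overline{\tilde v\otimes\tilde v}.\tag{3.3}$$

We first solve (3.2) near the shear $v^s=Ue^{\pi^2(T-t)}\cos(\pi z)\,e_1$. The estimates must not use pointwise bounds on $\rho$. Let $p_0=100\gamma$.

**Proposition 3.** *There are $U_0,\varepsilon_0,C>0$ with the following property. Let $T\le1$, $0<U\le U_0$ and $\varepsilon\le\varepsilon_0$. Let $\rho\ge0$ and $u$ solve (3.1), with $\rho$ bounded and $u\in L^2_tW^{1,\infty}$ on each $[0,T']$, $T'<T$. Assume that on $(0,T)$*
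$$\|\rho-1\|_{L^\infty_tL^{p_0}}+\|u\|_{L^4_tW^{1,5}}\le\varepsilon .$$
*Then (3.2) has a weak solution $v=v^s+\varphi$ with*
$$\|\varphi\|_{L^8_tW^{1,5}}+\|\sqrt\rho D\varphi\|_{L^\infty_tL^2}+\|D\varphi\|_{L^2_tH^1}+\|\varphi\|_{C^{1/20}(\overline\Omega\times[0,T])}\le C\varepsilon .\tag{3.4}$$
*On each $[0,T']$ we also have $v\in L^\infty_tW^{1,5}$ and $v_z\in L^\infty_tH^1$.*

*The solution can be selected so that it inherits the reflection symmetries of $(\rho,u,v^s)$ and depends continuously on them, in the following sense. Suppose a sequence satisfies the hypotheses, $\rho_n\to\rho$ in $L^{p_0}_{t,x}$, $\rho_n(0)\to\rho(0)$ in $L^{p_0}$, $u_n\rightharpoonup u$ and $U_n\to U$. Then $v_n\to v$ uniformly, and weakly in $L^8_tW^{1,5}$.*

*Proof.* Extend to $t\in[-1,0]$ by $\rho=\rho(0)$ and $u=0$. Fix a smooth $\omega(t)$ that vanishes near $-1$ and equals $1$ for $t\ge0$. With $V=V[v^s+\varphi]$, we solve
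$$\rho D\varphi-(\mathcal L+\partial_z^2)\varphi-B(V,\varphi)=f_0+\partial_jf_j,\qquad\varphi(-1)=0,\tag{3.5}$$
where
$$f_0=\omega\pi^2(\rho-1)v^s,\qquad f_j=\omega\big[(\rho-1)V[v^s]_jv^s_z-(P-K)e_j\big]+\rho V[\varphi]_jv_z^s.$$
For $t\ge0$ this is (3.2). Write $f=(f_0,f_1,f_2)$. The Hölder, Sobolev and Poincaré inequalities give
$$
\begin{gathered}
\|\rho h\|_{10/3}\lesssim\|\sqrt\rho h\|_2^{1/4}\|h\|_{H^1}^{3/4},\qquad\|\rho h\|_2\lesssim\|\sqrt\rho h\|_2^{3/4}\|h\|_{H^1}^{1/4},\\
\|h\|_{H^1}\lesssim\|\sqrt\rho h\|_2+\|\nabla_3h\|_2 .
\end{gathered}\tag{3.6}
$$

Assume first that $\rho>0$ and $u$ are smooth. Then (3.5) is semilinear parabolic and has a local smooth solution. Put $\psi=D\varphi$. Let $\mathcal N$ be the sum of the first three norms in (3.4), taken over $[-1,t]$, and suppose $\mathcal N\le1$.

*Step 1: Hölder continuity.* From $\varphi_t=\psi-u\cdot\nabla\varphi$ we get $\|\varphi_t\|_{L^2_tL^5}\lesssim\mathcal N$. Extend $\varphi$ by zero to $t<-1$. By Poincaré's inequality, its mean oscillation on a cylinder $B_r\times(t-r^2,t)$ is at most $C\mathcal N(r^{3/20}+r^{2/5})$. Campanato's criterion gives $\|\varphi\|_{C^{1/20}}\lesssim\mathcal N$. In particular,
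$$|V|+|V_z|\lesssim U+\mathcal N,\qquad \|(f,f_z)\|_{L^\infty_tL^{10}}\lesssim\varepsilon+U\mathcal N.$$

*Step 2: the material derivative.* Write the weak form of (3.5) with a test function $\zeta$ satisfying $D\zeta=0$. Differentiate it in time, and take $\zeta=\psi$ at the given instant. We use $D\rho=-\rho\operatorname{div}u$, $[D,\partial_j]=-\partial_ju\cdot\nabla$, $[D,\partial_z]=0$ and $\int B(V,\psi)\cdot\psi=0$. The result is
$$\frac d{dt}\|\sqrt\rho\psi\|_2^2+C^{-1}\|\nabla_3\psi\|_2^2\le C\|\mathcal E\|_2\|\psi\|_{H^1},$$
$$\mathcal E=(1+\rho)|\nabla u||\nabla_3\varphi|+|\rho DV||\nabla_3\varphi|+|Df|+|f||\nabla u| .$$
Now $\rho DV=\rho V[v^s_t]+V[\rho\psi]$, and (3.6) gives $\|\rho\psi\|_{L^{8/3}_tL^{10/3}}\lesssim\mathcal N$. Also $DP=-\gamma P\operatorname{div}u$. So in $L^2_tL^2$ the four terms of $\mathcal E$ are bounded by constant multiples of $\varepsilon\mathcal N$, $(U+\mathcal N)\mathcal N$, $\varepsilon+U\mathcal N$ and $\varepsilon$. Since $\psi(-1)=0$, Gronwall's lemma gives
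$$\|\sqrt\rho\psi\|_{L^\infty_tL^2}+\|\psi\|_{L^2_tH^1}\lesssim\varepsilon+(U+\mathcal N)\mathcal N.$$
The same bound holds for $\|\rho\psi\|_{L^8_tL^2}$, by (3.6). It holds for $\|\sqrt\rho\varphi\|_{L^\infty_tL^2}$ by integration in time.

*Step 3: elliptic estimates.* Fix $t$ and regard $\rho\psi$ as a source. Differentiate (3.5) in $z$ and test with $\varphi_z$. The term $B(V,\varphi_z)$ drops out, so
$$\|\nabla_3\varphi_z\|_2\lesssim\|\rho\psi\|_2+(U+\mathcal N)\|\nabla_3\varphi\|_5+\varepsilon+U\mathcal N.\tag{3.7}$$
Next write
$$B(V,\varphi)=\partial_j(\rho V_j\varphi_z)-\rho V\cdot\nabla\varphi_z-\rho V_z\cdot\nabla\varphi .$$
Since $\rho$ is bounded in $L^{30}$, we have $\|\rho\varphi_z\|_5+\|\rho\nabla\varphi_z\|_{15/8}\lesssim\|\nabla_3\varphi_z\|_2$. Also $L^{15/8}\subset W^{-1,5}$. The $W^{1,5}$ estimate for $\mathcal L+\partial_z^2$ therefore bounds $\|\nabla_3\varphi\|_5$ by the right side of (3.7) as well.

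Together these steps give $\mathcal N\le C(\varepsilon+(U+\mathcal N)\mathcal N)$. For small $U_0$ and $\varepsilon_0$, continuity in $t$ yields $\mathcal N\lesssim\varepsilon$.

The smooth solution does not break down. Its quadratic terms are bounded in $H^1$ by $C\|\varphi\|_{W^{1,5}}\|\varphi\|_{H^2}^{2/5}\|\varphi\|_{H^3}^{3/5}$, with $C$ depending on the smooth coefficients. So the $H^2$ energy estimate has the integrable Gronwall coefficient $C(1+\|\varphi\|_{W^{1,5}}^5)$.

*Step 4: general coefficients.* On $[-1,T']$, mollify $u$ and solve (3.1) with smooth positive approximations of $\rho(0)$. Because $u\in L^2_tW^{1,\infty}$, the resulting $\rho_n$ are uniformly bounded and converge to $\rho$ in $C_tL^{p_0}$.

A subsequence of the solutions $\varphi_n$ converges uniformly, and weakly in the other norms of (3.4). This is enough to pass to the limit in (3.5), using
$$u_n\cdot\nabla\varphi_n=\partial_j(u_{n,j}\varphi_n)-\varphi_n\operatorname{div}u_n.$$
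Since $\rho_n\psi_n$ is bounded in $L^\infty(-1,T';L^2)$, Step 3 also gives the additional bounds on $[0,T']$.

Solutions of (3.5) with $\mathcal N<\infty$ are unique. The difference $e=\varphi-\varphi'$ of two of them solves
$$\rho De-(\mathcal L+\partial_z^2)e-B(V,e)=B(V[e],v^s+\varphi').$$
Test with $e$. By (3.6), the right side is at most $C\|\nabla_3(v^s+\varphi')\|_5\|\sqrt\rho e\|_2^{1/4}\|e\|_{H^1}^{7/4}$. The inequalities of Young and Gronwall give $e=0$.

Uniqueness lets us pass to $T'\uparrow T$, and it gives the symmetries. Combined with the compactness argument above, it gives the continuous dependence. ∎

## 4. The singular profile

Identify $\mathbb T^2$ with $[-\frac12,\frac12]^2$ and use polar coordinates $(r,\theta)$. Let $A_r=\{r<|x|<2r\}$ for $r<\frac18$, and let $A_{1/8}=\{|x|>\frac18\}$. Define the scale-invariant norms
$$\langle f\rangle_r=\Big(r^{-2}\int_{A_r}|f|^5\Big)^{1/5},\qquad[u]_r=r^{-1}\langle u\rangle_r+\langle\nabla u\rangle_r+r\langle\nabla^2u\rangle_r .$$
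On $\overline{A_r}$ we have $|u|/|x|+|\nabla u|\lesssim[u]_r$. The inverse $\mathcal L^{-1}$ is taken with mean zero.

### 4.1 The linear part of the velocity

**Lemma 4.** *Let $F$ be a matrix field with $F(-x)=F(x)$. Suppose that for all $r\leq \frac18$,*
$$\sup_{A_r}|F|+r\langle\nabla F\rangle_r+\|F\|_{L^1}\le m(r),\qquad r|m'(r)|\le \tfrac12m(r).$$
*Then $u=\mathcal L^{-1}\operatorname{div}F$ satisfies*
$$[u-M(r)x]_r\lesssim m(r),\qquad M(r)=\int_{r<|y|<1/4}\mathbf K(y)F(y)\,dy .$$
*Here $\mathbf K$ is the kernel of $\nabla\mathcal L^{-1}\operatorname{div}$ on $\mathbb R^2$, which is homogeneous of degree $-2$.*

*If $F=PI+f\,e_1\otimes e_1$ with $P$ and $f$ even in each coordinate, then $M$ is diagonal and*
$$
\begin{aligned}
M_{11}+M_{22}&=-\frac1{2\pi\nu}\int f\cos2\theta\,\frac{dy}{|y|^2},\\
M_{11}-M_{22}&=-\frac1{2\pi\nu}\int\Big((2P+f)\cos2\theta+\frac\lambda\mu f\cos4\theta\Big)\frac{dy}{|y|^2}.
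\end{aligned}\tag{4.1}
$$

*Proof.* Near $0$, the periodic Green function differs from the Euclidean one by a smooth function. Using radial cutoffs, split $F$ into parts supported in $|y|\le r/2$, in $r/4\le|y|\le8r$, and in $|y|\ge4r$. For $r\ge1/64$, merge the last two parts.

The inner part has $L^1$ norm $O(r^2m(r))$, so it contributes $O(m(r))$ to $[u]_r$. The middle part contributes $O(m(r))$ by the Calderón–Zygmund and Young inequalities. The outer part produces an odd field. On $|x|\le2r$ its second derivatives are bounded by
$$C\int_{|y|>4r}|F|\,|y|^{-3}dy\lesssim m(r)/r,$$
and its gradient at $0$ is $M(r)+O(m(r))$. Taylor's formula proves the first claim.

Let $\vartheta$ be the angle of the frequency variable. For the special form of $F$, the Fourier transforms of $\partial_1u_1+\partial_2u_2$ and $\partial_1u_1-\partial_2u_2$ are
$$\frac{\hat P+\hat f\cos^2\vartheta}\nu\qquad\text{and}\qquad\frac{\hat P\cos2\vartheta+\hat f\cos^2\vartheta}\nu+\frac{\lambda(1-\cos4\vartheta)}{4\mu\nu}\hat f .$$
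Away from the origin, the multipliers $\cos2\vartheta$ and $\cos4\vartheta$ have kernels $-\cos2\theta/(\pi|y|^2)$ and $2\cos4\theta/(\pi|y|^2)$. This gives (4.1). The off-diagonal entries vanish by parity. ∎

### 4.2 The angular profile

Fix a small $U_*\le U_0/2$ and put $\tau=U_*^2/2$. We choose a smooth function $\Gamma(\theta)>0$, even in each coordinate, that produces an isotropic compression. We require
$$\kappa:=\frac\tau{4\pi\nu}\int_0^{2\pi}\Gamma\cos2\theta\,d\theta>0$$
and
$$
\begin{cases}
\int\Gamma\big((1+2K/\tau)\cos2\theta+\frac\lambda\mu\cos4\theta\big)\,d\theta=0&\text{if }\gamma=1,\\[4pt]
\int\Gamma^\gamma\cos2\theta\,d\theta=\int\Gamma\big(\cos2\theta+\frac\lambda\mu\cos4\theta\big)\,d\theta=0&\text{if }\gamma>1 .
\end{cases}\tag{4.2}
$$

For $\gamma=1$, take $\Gamma=1+k\big(\cos2\theta-\frac\mu\lambda(1+2K/\tau)\cos4\theta\big)$ with $k>0$ small.

For $\gamma>1$, take $\Gamma^\gamma=1+k(\cos6\theta-\cos8\theta)+j\cos4\theta$. The first condition holds automatically. By the implicit function theorem, the second holds for some $j=O(k^2)$. Then
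$$\int\Gamma\cos2\theta\,d\theta=\frac{\pi(\gamma-1)}{2\gamma^2}k^2+O(k^3),$$
which is positive for small $k\neq0$.

### 4.3 The radial profile

We will choose, in this order, a small $\delta$, a weight $\Lambda$, a small $\alpha\le\min(\delta,1/p_0)$, and a small $T$. If $\gamma>1$ we set $\alpha=0$. In the rest of this section and in Section 5, constants may depend on $\mu,\lambda,K,\gamma,U_*,\Gamma$. They do not depend on $\delta,\Lambda,\alpha,T$, provided $\delta,\alpha,T$ are small enough in the stated order.

Let $R(r)=1$ for $r\ge T$. For $r\le T$ let
$$R=(T/r)^\alpha\quad(\gamma=1),\qquad R=\big(\log(e+\log(T/r))\big)^{1/(2\gamma)}\quad(\gamma>1).$$
Let $\chi(r)=\chi_0(r/T)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. With $s=T-t$, define
$$\rho_T=1+\chi\,(R\,\Gamma-1),\qquad L(r)=\kappa\int_r^\infty\chi R\,\frac{dr'}{r'},$$
$$Y=1+sL,\qquad a=L/Y,\qquad\rho^m=\rho_TY^{-2}.$$
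The pair $(\rho^m,-ax)$ is our approximate solution. For $s>0$ the density $\rho^m$ vanishes at the origin, while at $s=0$ it is unbounded.

We record some elementary bounds. Clearly $sa=1-1/Y\le1$, $\rho_T\simeq R$ and $r|\nabla\log\rho_T|\lesssim1$. In both cases $L\,|r\partial_r\log\rho_T|\lesssim R$. If $\gamma=1$, then $R\le1+\alpha L/\kappa$. If $\gamma>1$, then
$$R^{2\gamma}\le\log(e+L/\kappa)\lesssim|\log s|+\log Y.$$
With $Q(s)=|\log s|^{(\gamma-1)/(2\gamma)}$, it follows that
$$R^\gamma/Y\lesssim\alpha a+|\log s|,\qquad(R/Y)^{\gamma-1}\lesssim Q,\qquad r|\partial_r\log Y|\le\kappa sR/Y\le\delta,\tag{4.3}$$
$$r|\partial_ra|+r^2|\partial_r^2a|+a\,|r\partial_r\log\rho_T|\lesssim R/Y.\tag{4.4}$$

Finally define the weight
$$E=\exp(-\Lambda Y^{-1/2}).$$
Here $\Lambda$ is a large constant if $\gamma=1$, and $\Lambda=|\log s|^{1/2}$ if $\gamma>1$.

## 5. The fixed point

Let $\mathcal K$ be the set of fields $u$ in the closed unit ball of $L^8(0,T;W^{1,5}(\mathbb T^2))$ with the following two properties. First, $u$ is equivariant under both coordinate reflections. Second,
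$$[u+ax]_r\le\delta\,a(r,s)E(r,s)+b(s)\quad\text{for all }r\leq\tfrac18\tag{5.1}$$
for a.e. $s$, for some $b\ge0$ with $\|b\|_{L^2(0,T)}\le1$.

The set $\mathcal K$ is convex. It is closed, by Mazur's lemma applied to the functions $b$ and lower semicontinuity of the norms. It is therefore weakly compact and metrizable. For small $T$ it contains $-ax$.

### 5.1 Solving for the density backwards in time

**Lemma 5.** *For $u\in\mathcal K$, equation (3.1) has a solution with $\rho(T)=\rho_T$, given by the flow of $u$. It is positive for $x\ne0$, and $h=\log(\rho/\rho^m)$ satisfies*
$$|h|\lesssim(\delta E+\alpha)\log Y+\sqrt s.\tag{5.2}$$
*Moreover,*
$$\sup_{A_r}(\rho+P)+r\langle|\nabla\rho|+|\nabla P|\rangle_r\lesssim R^\gamma Y^{-7/4}.\tag{5.3}$$
*If $u_n\rightharpoonup u$ in $\mathcal K$, then $\rho_n(x,t)\to\rho(x,t)$ for all $x\neq0$ and all $t$.*

*Proof.* Put $\ell=\log Y$ and $\tilde b=b+|\log s|$, so that $\int_0^s\tilde b\lesssim\sqrt s$. A prime denotes $d/ds$ along a trajectory $X'=-u$. Away from the origin $u\in L^2_tC^{1,3/5}$, so trajectories are locally well defined. By (5.1) and (4.3),
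$$(\log|X|)'=a+O(\delta a+b),\qquad\ell'=a+O(\alpha a+\tilde b).$$
Hence, for $s_1<s$ on a trajectory,
$$\int_{s_1}^sa\le2\ell(s)+C\sqrt s,\qquad\ell(s_1)\le\ell(s)+C\sqrt s,\qquad E(s_1)\le2E(s).\tag{5.4}$$
The last bound uses $\Lambda(s_1)\geq\Lambda(s)$ and the smallness of $\Lambda\sqrt s$.

By (5.4) and $a\le1/s$, no trajectory reaches the origin, in either direction of time. So the flow defines $\rho$ for $x\ne0$, by $(\log\rho)'=\operatorname{div}u$. By (4.3), (4.4) and (5.1),
$$\operatorname{div}u=-2a+O(\delta aE+\alpha a+\tilde b),\qquad(\log\rho_T)'=O(\delta aE+\alpha a+\tilde b).$$
Thus $h'=O(\delta aE+\alpha a+\tilde b)$, and $h=0$ at $s=0$. With (5.4) this proves (5.2). In particular $e^{\gamma|h|}\lesssim Y^{1/8}$ for small $\delta$.

The vector $k=\nabla\log\rho$ satisfies $k'=(\nabla u)^Tk+\nabla\operatorname{div}u$, and $\nabla u=-aI+O(\delta a+\tilde b)$. The leading terms cancel in the product $|X||k|$:
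$$(|X||k|)'\le C(\delta a+\tilde b)|X||k|+C|X||\nabla^2u| .$$
For the trajectory through $x\in A_r$ at time $s$, with $Y=Y(r,s)$, this gives
$$|x||k|\lesssim Y^{C\delta}\Big(1+\int_0^s|X||\nabla^2u|(X(s_1),s_1)\,ds_1\Big).$$

The map $x\mapsto X(s_1)$ distorts the measure $dx/|x|^2$ by a factor at most $CY^{C\delta}$. It changes $\log|x|$ by at most $C(1+\log Y)$. So the image of $A_r$ is covered by $C(1+\log Y)$ sets $A_{r'}$, and (4.3) gives $Y(r',s)\lesssim Y^2$ for each of them. At time $s_1$ we therefore have
$$r'\langle\nabla^2u\rangle_{r'}\lesssim a(r',s_1)+\tilde b(s_1)\lesssim\min(1/s_1,\,Y^2/s)+\tilde b(s_1).$$
The integral of the right side over $(0,s)$ is $O(1+\log Y)$. Minkowski's inequality now gives
$$r\langle k\rangle_r\lesssim Y^{C\delta}(1+\log Y)^2\lesssim Y^{1/8}$$
for small $\delta$. This proves (5.3), and it fixes $\delta$. For $s>0$ the density is bounded, so (3.1) also holds across $x=0$.

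Finally let $u_n\rightharpoonup u$. By (5.4), the trajectories through a given point $(x,s)$ stay in a fixed compact subset of $\mathbb T^2\setminus\{0\}$. Near that set $u_n$ is bounded in $L^2_tW^{2,5}\subset L^2_tC^{1,3/5}$, and so converges weakly in the first space. Hence the trajectories converge uniformly, and the integrals of $\operatorname{div}u_n$ along them converge. ∎

By (5.2), $\rho\lesssim R$ everywhere and $|\rho-1|\lesssim\sqrt T$ for $|x|\ge2T$. Also $\int_{|x|<2T}R^{p_0}\lesssim T^2$ and $\|u\|_{L^4_tW^{1,5}}\le T^{1/8}$. So Proposition 3 applies, with $\varepsilon\to0$ as $T\to0$, uniformly on $\mathcal K$.

### 5.2 The map

Given $(u,U)\in\mathcal K\times[U_*/2,2U_*]$, take $\rho$ from Lemma 5 and then $v$ from Proposition 3.

The field $v$ is equivariant under $x_2\mapsto-x_2$ and under $(x_1,z)\mapsto(-x_1,1-z)$. Consequently $\bar v$ is equivariant under both coordinate reflections, and $\Sigma(-x)=\Sigma(x)$. Also $\Sigma=\tau'e_1\otimes e_1$ at the point $(x,t)=(0,T)$, for some $\tau'\geq0$. Define
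$$\hat u=\bar v+(\tau-\tau')\,\mathcal L^{-1}\operatorname{div}(\rho\,e_1\otimes e_1),\qquad\hat U=U+U_*-\sqrt{2\tau'} .$$
At a fixed point we have $\tau'=\tau$, and hence $u=\bar v$. So a fixed point solves (1.1).

**Lemma 6.** *For suitable $\Lambda,\alpha,T$, this map sends $\mathcal K\times[U_*/2,2U_*]$ into itself.*

*Proof.* By (3.4), $|\sqrt{2\tau'}-U|\lesssim\varepsilon$ and $\|\hat u\|_{L^8_tW^{1,5}}\lesssim\varepsilon+T^{1/8}$. It remains to prove (5.1) for $\hat u$. By (3.3),
$$\hat u=\mathcal L^{-1}\operatorname{div}F+\mathcal L^{-1}(\rho D\bar v),\qquad F=PI+\rho\big(\Sigma+(\tau-\tau')e_1\otimes e_1\big).$$
The second term is odd, so its $[\,\cdot\,]_r$ norm is at most $C\|\rho D\bar v\|_5$. By (5.3), Lemma 4 applies to $F$ with $m=C(R^\gamma/Y+1+\|\nabla\Sigma\|_5)$. Using (4.3), we get
$$[\hat u-M(r)x]_r\lesssim\alpha a+\hat b,\qquad\hat b:=|\log s|+\|\nabla\Sigma\|_5+\|\rho D\bar v\|_5.\tag{5.5}$$
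The shear has zero vertical mean and does not depend on $x$. So (3.4) shows that $\|\hat b\|_{L^2(0,T)}\to0$ as $T\to0$.

We now compute $M(r)$, starting with the contribution of
$$F^m=P(\rho^m)I+\tau\rho^me_1\otimes e_1.$$
The region $|y|\ge2T$ contributes zero, and $T\le|y|\le2T$ contributes $O(1)$. By (4.1) and (4.2), the region $r<|y|<T$ contributes exactly
$$-\kappa I\int_r^TRY^{-2}\frac{dr'}{r'}=-\big(a(r,s)-a(T,s)\big)I .$$
Since $a=O(1)$ for $r\geq T$, the total contribution of $F^m$ is $-a(r,s)I+O(1)$.

Next we estimate $F-F^m$. By (3.4),
$$|\Sigma(y,t)-\tau'e_1\otimes e_1|\lesssim|y|^{1/20}+s^{1/20}.$$
For $|y|\ge T$, this and (5.2) give $|F-F^m|\lesssim |y|^{1/20}$, which contributes $O(1)$. For $|y|\le T$, (5.2) and (4.3) give
$$|F-F^m|\lesssim QRY^{-7/4}\big((\delta E+\alpha)\log Y+s^{1/20}\big)+R|y|^{1/20}.$$
The last term again contributes $O(1)$. In the first term, change variables by $\kappa R\,dr'/r'=-dY/s$. With $Y=Y(r,s)$, its contribution is at most
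$$\frac{CQ}s\int_1^Y\zeta^{-7/4}\Big(\big(\delta e^{-\Lambda\zeta^{-1/2}}+\alpha\big)\log\zeta+s^{1/20}\Big)d\zeta .$$
On $[1,Y]$ we have $\zeta^{-1/4}\log\zeta\lesssim1-1/Y=sa$. Also
$$\int_1^Y\zeta^{-3/2}e^{-\Lambda\zeta^{-1/2}}d\zeta\le\frac{2E}\Lambda,\qquad\int_1^Y\zeta^{-7/4}d\zeta\lesssim sa .$$
Combining these bounds with (5.5), we obtain
$$[\hat u+ax]_r\le C_0Q\,a\Big(\frac{\delta E}\Lambda+\alpha+s^{1/20}\Big)+C_0\hat b,$$
where $C_0$ does not depend on $\Lambda,\alpha,T$.

Since $E\ge e^{-\Lambda}$, condition (5.1) follows if $C_0\|\hat b\|_{L^2}\le1$ and, for $0<s\le T$,
$$C_0Q\le\tfrac12\Lambda,\qquad C_0Q\,(\alpha+s^{1/20})\le\tfrac12\delta e^{-\Lambda}.$$
If $\gamma=1$, then $Q=1$. Take $\Lambda=2C_0$, then $\alpha$ small, then $T$ small. If $\gamma>1$, then $\alpha=0$ and $Q/\Lambda=|\log s|^{-1/(2\gamma)}$, so all the conditions hold for small $T$. ∎

By Lemma 5, dominated convergence and Proposition 3, the map is continuous for the weak topology on $\mathcal K$. The Schauder–Tychonoff theorem gives a fixed point, and hence a solution $(\rho,v)$ of (1.1) on $[0,T)$.

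## 6. Proof of Theorem B

### Regularity before time $T$

Fix $T'<T$. Constants may now depend on all parameters and on $T'$. By (5.1), $\bar v\in L^2(0,T';W^{1,\infty})$.

If $\gamma=1$, then $Y\gtrsim R$, so the right side of (5.3) is $O(r^{3\alpha/4})$. Summing over dyadic annuli shows that $\rho$ is bounded in $W^{1,q}$ for $2<q<2/(1-3\alpha/4)$.

If $\gamma>1$, then $Y\gtrsim|\log r|$, so the right side of (5.3) is $O(|\log r|^{-3/2})$. Summation gives $\rho\in L^\infty_tH^1$. Morrey's inequality on the annuli gives the stated modulus of continuity.

Recall that
$$\|f\|_{L^p(\mathbb T^2)}\le C\sqrt p\,\|f\|_{H^1(\mathbb T^2)}\qquad(p\geq2).\tag{6.1}$$
Taking $p=n+4$ shows that the normalized $L^{10/3}$ norm of $f$ on $A_{2^{-n}}$ is at most $C\sqrt n\|f\|_{H^1}$. So, for every $\gamma\geq1$,
$$\|f\nabla\rho\|_{L^2(\mathbb T^2)}^2\lesssim\sum_n n^{-3}\cdot n\,\|f\|_{H^1}^2\lesssim\|f\|_{H^1}^2.\tag{6.2}$$
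Now write (3.2) as
$$(\mathcal L+\partial_z^2)v=\rho Dv+\nabla P-(V[v]\cdot\nabla\rho)v_z-\rho(\operatorname{div}V[v])v_z+\rho\tilde v\cdot\nabla v .$$
By Proposition 3 and (6.2), the right side lies in $L^\infty_tL^2$. Hence $v\in L^\infty_tH^2$. It follows that $v_t=Dv-\bar v\cdot\nabla v$ lies in $L^2_tH^1$, and that $\sqrt\rho\,v_t\in L^\infty_tL^2$. Evenness and periodicity in $z$ give the boundary conditions. So $(\rho,v)$ is a strong solution, and part 1 holds.

### Blow-up

By (5.2), $\rho(x,t)\to\rho_T(x)$ as $t\uparrow T$, for each $x\ne0$. Since $\rho_T$ is unbounded, $\|\rho(t)\|_\infty\to\infty$. The smallness in part 2 follows by taking $U_*$, and then $T$, small.

### Uniqueness and stability

We use Yudovich's argument [Y]. Let $(\rho',v')$ be a strong solution on $[0,T']$ with $\rho'\le M$ and $\int\rho'\ge\frac12$. Put $\sigma=\rho'-\rho$ and $e=v'-v$. Then
$$\sigma_t+\operatorname{div}\big(\sigma(\bar v+\bar e)\big)+\operatorname{div}(\rho\bar e)=0,$$
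$$
\begin{aligned}
&\rho'(e_t+v'\cdot\nabla e)+\rho'w'e_z-(\mathcal L+\partial_z^2)e\\
&\qquad=-\nabla(P'-P)-\sigma(v_t+v\cdot\nabla v)-\rho'e\cdot\nabla v+(\operatorname{div}J)\,v_z,
\end{aligned}
$$
where $J=\sigma V[v]+\rho'V[e]$. Test these equations with $\sigma$ and $e$, and set $y=\|\sigma\|_2^2+\|\sqrt{\rho'}e\|_2^2$.

By (6.2) and Hölder's inequality, all terms except the one containing $J$ are bounded by
$$C\|\nabla\bar v\|_\infty\,y+C(1+\|v_t\|_{H^1})\sqrt y\,\|e\|_{H^1}.$$
For any field $J$ and any $p\ge4$, integration by parts and (6.1) give
$$\Big|\int(\operatorname{div}J)\,v_z\cdot e\Big|\le C\sqrt p\,\|J\|_{L^\infty_zL_x^{2p/(p-2)}}\|v\|_{H^2}\|e\|_{H^1}.$$
For the part $\sigma V[v]$ of $J$, the norm on the right is at most $C\|\sigma\|_2^{1-2/p}$. For the part $\rho'V[e]$ we take $p=6$, and the norm is at most $Cy^{1/4}\|e\|_{H^1}^{1/2}$. The inequalities of Poincaré and Young now give
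$$\dot y\le k(t)\,y+Cp\,y^{1-2/p}\qquad\text{for all }p\ge4 .$$
Here $k\in L^1(0,T')$ and $C$ depend only on $(\rho,v)$, $T'$ and $M$.

For small $y$ choose $p=|\log y|$. Osgood's lemma shows that $y\equiv0$ if $y(0)=0$, which is part 3. It also shows that $\sup_{[0,T']}y\to0$ as $y(0)\to0$.

If part 4 failed along a subsequence, we would therefore have $\rho^n(t)\to\rho(t)$ in $L^2$ for every $t<T$. This would give $\rho\le M$, contradicting part 2. Theorem B is proved. ∎
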